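\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\perm}{\psi^{\mathrm{max}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vtx}{vert}

\begin{document}

\title{An Asymptotic Formula for the Number of Vantage-Point Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiset of $k$ vantage points in $\RR^d$ ranks a set of $n$ candidate points by total distance. Alon, Defant, Kravitz, and Zhu showed that the largest possible number $\perm_{d,k}(n)$ of such rankings has order $n^{2N}$, where $N=dk$ for $d\geq2$ and $N=2\lceil k/2\rceil-1$ for $d=1$. We sharpen this to $\perm_{d,k}(n)=(\gamma_{d,k}+o(1))n^{2N}$, with a variational formula for $\gamma_{d,k}$. The proof also gives an asymptotic count for generic equidistributed sets; in particular, random sets attain the maximum order of magnitude. We further obtain explicit bounds valid for all $n$ and $k$. For $d\geq2$, we show that $\perm_{d,k}(n)\geq\perm_{dk,1}(n)$. For $d=1$, we determine $\perm_{1,k}(n)$ to within a factor $2^{O(k)}$.
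\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $d,k\geq1$. For a multiset $V$ of $k$ \emph{vantage points} in $\RR^d$, write $D_V(x)=\sum_{v\in V}\|x-v\|$ for the total Euclidean distance from $x$ to $V$. If $D_V$ is injective on a finite set $C\subseteq\RR^d$ of \emph{candidates}, then listing the candidates by increasing value of $D_V$ produces an ordering of $C$, which $V$ is said to \emph{witness}. Following \cite{ADKZ}, we write $\Psi_k(C)$ for the set of orderings that have a witness, $\psi_k(C)$ for its size, and $\perm_{d,k}(n)$ for the largest value of $\psi_k(C)$ with $|C|=n$. We also write $[m]=\{1,\ldots,m\}$.

For a single vantage point, Good and Tideman \cite{GT} found the exact value
\begin{equation}\label{eq:GT}
\perm_{d,1}(n)=\sum_{i=0}^d s(n,n-i),
\end{equation}
where $s(n,r)$ is the number of permutations of $[n]$ with $r$ cycles. Zaslavsky \cite{Zas02} rederived this from the theory of arrangements, and Carbonero, Castellano, Gordon, Kulick, Ohlinger, and Schmitz \cite{CCG} raised the problem for two vantage points. The main theorem of Alon, Defant, Kravitz, and Zhu \cite[Theorem~1.1]{ADKZ} gives the order of magnitude for every $k$:
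\begin{equation}\label{eq:ADKZ}
\perm_{d,k}(n)=\Theta_{d,k}(n^{2N}),\qquad\text{where}\quad
N=\begin{cases}dk&\text{if }d\geq2,\\ 2\lceil k/2\rceil-1&\text{if }d=1.\end{cases}
\end{equation}
The letter $N$ keeps this meaning throughout. Two side questions from \cite{ADKZ} have since been answered: Beker \cite{Beker} settled the one on five-point sets with unlimited vantage points, and Binyamini, Kiro, Logunov, Novikov, and Zakharov \cite{BKLNZ} settled the one on zeros of sums of square roots in one variable. We know of no earlier improvement of \eqref{eq:ADKZ} itself. Our main result replaces it with an asymptotic formula.

\begin{theorem}\label{thm:main}
For all $d,k\geq1$, the constant $\gamma_{d,k}$ of Definition~\ref{def:gamma} satisfies
\[\perm_{d,k}(n)=(\gamma_{d,k}+o(1))\,n^{2N}\qquad\text{as }n\to\infty.\]
We have $(2N)^{-2N}\leq\gamma_{1,k}\leq1/(2N)!$, and for $d\geq2$ we have
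\begin{equation}\label{eq:gamma-bounds}
\max\left\{\frac1{2^{N}N!},\ \frac1{(2d)^{N}(k!)^3}\right\}\leq\gamma_{d,k}\leq\frac{2^{(2k-1)N}}{k!\,N!}.
\end{equation}
\end{theorem}

The constant is defined as follows. Draw $N$ pairs of points independently from a probability measure $\mu$, and count the nondegenerate placements of the vantage points that tie every pair. The expected count, divided by $2^NN!$, is denoted $\gamma_k(\mu)$, and $\gamma_{d,k}=\sup_\mu\gamma_k(\mu)$.

For $d\geq2$, the recursive construction of \cite{ADKZ}, run with the candidates shared equally among the vantage points, gives a leading coefficient whose $N$th root has order $1/(dk^2)$. The lower bound in \eqref{eq:gamma-bounds} raises this to $1/(dk^{\min\{1,3/d\}})$. The upper bound in \eqref{eq:gamma-bounds} saves only a factor $2^{N+1}k!$ over that of \cite{ADKZ}, and we do not determine the growth of $\gamma_{d,k}$ in $k$ when $d\geq2$. For $d=1$, the two bounds in Theorem~\ref{thm:main} are within a factor $e^{2N}$ of each other, whereas the upper bound of \cite{ADKZ} has leading coefficient $2^{\Theta(k^2)}$.

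The lower bound in \eqref{eq:ADKZ} was proved with special sets built on many scales, although it is suggested in \cite[Section~4.1]{ADKZ} that generic sets should do as well. Our second theorem proves this for well-distributed generic sets. Call a finite set \emph{generic} if the coordinates of its points are algebraically independent over $\mathbb Q$. A sequence of finite sets \emph{equidistributes} to $\mu$ if the uniform probability measures on these sets converge weakly to $\mu$.

\begin{theorem}\label{thm:generic}
Let $\mu$ be an absolutely continuous probability measure on $\RR^d$. Then $\gamma_k(\mu)>0$, and every sequence of generic sets $C_n$ with $|C_n|=n$ that equidistributes to $\mu$ satisfies
\[\psi_k(C_n)=(\gamma_k(\mu)+o(1))\,n^{2N}.\]
In particular, this holds almost surely if $C_n$ consists of the first $n$ terms of a sequence of independent samples from $\mu$.
\end{theorem}

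Genericity alone does not suffice, as an example in Section~\ref{sec:d1} shows. Our last two theorems have no error terms, so they apply when $d$ and $k$ grow with $n$.

\begin{theorem}\label{thm:line}
For all $n,k\geq1$, with $N=2\lceil k/2\rceil-1$, we have
\[\left(\left\lfloor\frac n{2N}\right\rfloor^2+1\right)^N\leq\perm_{1,k}(n)\leq\sum_{j=0}^N\binom n{2j}.\]
In particular, $(n/4N)^{2N}\leq\perm_{1,k}(n)\leq(en/2N)^{2N}$ whenever $n\geq2N$.
\end{theorem}

\begin{theorem}\label{thm:stirling}
For all $d\geq2$ and $n,k\geq1$, we have
\[\perm_{d,k}(n)\geq\sum_{i=0}^{dk}s(n,n-i)=\perm_{dk,1}(n).\]
In particular, $\perm_{d,k}(n)=n!$ whenever $n\leq dk+1$.
\end{theorem}

In Section~\ref{sec:ties}, we study the equations that express $N$ simultaneous ties. Their solutions are the vertices of an arrangement of hypersurfaces. Section~\ref{sec:upper} shows that, up to lower-order terms, there are at most as many orderings as vertices. Section~\ref{sec:lower} proves the reverse inequality for equidistributed sets and deduces the asymptotic formulas. Sections~\ref{sec:d1} and~\ref{sec:d2} contain the explicit bounds for $d=1$ and $d\geq2$. The proof of Theorem~\ref{thm:stirling} is independent of the rest of the paper, and it gives a short new proof of the lower bound in \eqref{eq:ADKZ} for $d\geq2$.

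\section{Systems of ties}\label{sec:ties}

We use the following standard facts about semialgebraic sets \cite{BCR}. A set defined by a first-order formula over the reals is semialgebraic, and it can be described by polynomials with rational coefficients if the formula has rational coefficients. The dimension of a semialgebraic set is at least that of any of its projections, and at most that of the projection plus the largest dimension of a fiber. The discrete members of a semialgebraic family are finite and of uniformly bounded size.

We first remove some redundancy from the choice of $V$. If $d=1$ and $k$ is even, put $\ell=k-1$, $m_{k/2}=2$, and $m_i=1$ for all other $i\in[\ell]$. In all other cases, put $\ell=k$ and $m_1=\cdots=m_\ell=1$. Thus $N=d\ell$. Let $\cV\subseteq(\RR^d)^\ell=\RR^N$ be the open set of tuples $(v_1,\ldots,v_\ell)$ whose first coordinates strictly increase. We identify such a tuple with the multiset containing $m_i$ copies of $v_i$.

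Every ordering in $\Psi_k(C)$ has a witness in $\cV$. Indeed, a witness can be perturbed to have distinct first coordinates. If $d=1$ and $k$ is even, we then move the two middle points to their midpoint, as in \cite[Section~3]{ADKZ}. This lowers $D_V$ on the interval where it was minimal, which holds at most one candidate, and changes nothing else.

Fix a semialgebraic diffeomorphism $\phi\colon\cV\to\RR^N$. For instance, use the gaps $g>0$ between consecutive first coordinates as $\ell-1$ of the coordinates, and replace each by $g-1/g$. The compact sets $K_R=\{V\in\cV:\|\phi(V)\|\leq R\}$ exhaust $\cV$.

For $V\in\cV$, the convex function $D_V$ is not constant on any open set: away from $V$, its Laplacian is positive if $d\geq2$, and its slope is nonzero if $d=1$. Hence its level sets have dimension at most $d-1$.

\begin{definition}\label{def:gamma}
For $p=(a_1,b_1,\ldots,a_N,b_N)\in(\RR^d)^{2N}$, define $F_p=(f_1,\ldots,f_N)\colon\cV\to\RR^N$ by
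\[f_j(V)=D_V(a_j)-D_V(b_j).\]
A \emph{solution} of $p$ is a zero of $F_p$. A solution $V$ is \emph{nondegenerate} if no entry of $p$ belongs to $V$ and the Jacobian of $F_p$ at $V$ is invertible. Let $z(p)$ be the number of nondegenerate solutions. For a Borel probability measure $\mu$ on $\RR^d$, put
\[\gamma_k(\mu)=\frac1{2^NN!}\int z\,d\mu^{2N},\qquad\text{and let}\qquad\gamma_{d,k}=\sup_\mu\gamma_k(\mu).\]
\end{definition}

\begin{lemma}\label{lem:z}
The function $z$ is bounded, semialgebraic, and lower semicontinuous, and $z\leq2^{2kN}/k!$ if $d\geq2$. The supremum defining $\gamma_{d,k}$ may be restricted to absolutely continuous measures.
\end{lemma}

\begin{proof}
For each $i\in[\ell]$ and each of the $2N$ entries $c$ of $p$, introduce a variable $y$ with the equation $y^2=\|c-v_i\|^2$. The $N$ equations $f_j=0$ become linear in the new variables. A nondegenerate solution lifts to a nonsingular solution of this square polynomial system, because the corresponding values of $y$ are nonzero. When $d\geq2$, so does each of its $k!$ rearrangements. By B\'ezout's theorem, there are at most $2^{2\ell N}$ nonsingular solutions. This proves the bounds, and a bounded count of this kind is first-order definable. Lower semicontinuity follows from the implicit function theorem.

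Finally, let $\mu_\eps$ be the law of $x+\eps\xi$, where $x$ has law $\mu$ and $\xi$ is an independent standard Gaussian vector. Lower semicontinuity and Fatou's lemma give $\liminf_{\eps\downarrow0}\gamma_k(\mu_\eps)\geq\gamma_k(\mu)$.
\end{proof}

The upper bound in \eqref{eq:gamma-bounds} follows at once.

We will need to avoid one exceptional set. If $d,k\geq2$, let $\cE$ be the set of $V\in\cV$ in which some $v_i$ is a critical point of $D_{V\setminus\{v_i\}}$; otherwise let $\cE=\varnothing$. The critical points of a convex function are minimizers, so they lie in a single level set. Hence $\dim\cE<N$.

Say that $p$ is \emph{regular} if each of its solutions $V$ is nondegenerate, lies outside $\cE$, and gives distinct values to $D_V(a_1),\ldots,D_V(a_N)$. Write $C^{(r)}$ for the set of $r$-tuples of distinct points of $C$.

\begin{lemma}\label{lem:regular}
Lebesgue-almost every $p$ is regular. If $C$ is generic, then every $p\in C^{(2N)}$ is regular, and a solution of $p$ ties no pair of candidates other than the $N$ pairs $\{a_j,b_j\}$.
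\end{lemma}

\begin{proof}
Call a point $x$ \emph{ordinary} for $V$ if $x\notin V$ and $\nabla D_V(x)\neq0$. The remaining points form a set of dimension at most $d-1$. Let $I=\{(V,p):F_p(V)=0\}$. Let $I_0\subseteq I$ be the subset on which $V\in\cE$, or some entry of $p$ is not ordinary, or $D_V(a_j)=D_V(a_{j'})$ for some $j\neq j'$.

For fixed $V$, the pairs $(a,b)$ with $D_V(a)=D_V(b)$ form a set of dimension at most $2d-1$. This bound drops to $2d-2$ if $a$ or $b$ is confined to a set of dimension at most $d-1$. Each of the three conditions defining $I_0$ therefore costs a dimension, and
\[\dim I_0\leq N+N(2d-1)-1=2dN-1.\]
So the projection of $I_0$ to $(\RR^d)^{2N}$ is a null set.

Let $I_1\subseteq I$ be the relatively open subset on which all entries of $p$ are ordinary. At its points, $(V,p)\mapsto F_p(V)$ is a smooth submersion, as one sees by varying the $a_j$. Thus $I_1$ is a smooth manifold of dimension $2dN$. The critical points of the projection $(V,p)\mapsto p$ on $I_1$ are the points where the Jacobian of $F_p$ is singular. Sard's theorem now proves the first assertion.

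A regular $p$ has finitely many solutions $V$, and each $D_V$ has null level sets. So almost every choice of the other $|C|-2N$ candidates creates no further tie. The configurations for which the second assertion fails thus form a null set, which is defined by a formula with rational coefficients. Such a set lies in the zero set of a nonzero rational polynomial, so it contains no generic configuration.
\end{proof}

A \emph{vertex} of a generic set $C$ is a solution of some $p\in C^{(2N)}$. By Lemma~\ref{lem:regular}, each vertex solves exactly $2^NN!$ such tuples, so the number of vertices is
\begin{equation}\label{eq:vert}
\vtx(C)=\frac1{2^NN!}\sum_{p\in C^{(2N)}}z(p).
\end{equation}

On the line, the tie equations can be solved by hand.

\begin{lemma}\label{lem:line}
If $d=1$, then $z(p)\leq1$ for every $p$, with equality for some $p$.
\end{lemma}

\begin{proof}
Let $V$ be a solution containing no entry of $p$. If $a_j=b_j$ for some $j$, then $V$ is degenerate, so we may assume that $a_j<b_j$ for all $j$. The intervals $I_j=(a_j,b_j)$ are sublevel sets of $D_V$, so after relabeling we have $I_1\subseteq\cdots\subseteq I_N$. The derivative $\partial f_j/\partial v_i$ is $2m_i$ if $v_i\in I_j$ and is $0$ otherwise. Subtracting consecutive rows shows that $V$ is nondegenerate if and only if each of the sets $I_1,I_2\setminus I_1,\ldots,I_N\setminus I_{N-1}$ contains exactly one of $v_1,\ldots,v_N$.

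To obtain an example, take $V\in\cV$ with the values $D_V(v_i)$ distinct. Then let $I_j=\{x:D_V(x)<t_j\}$, where $t_j$ is slightly larger than the $j$th smallest of these values.

For uniqueness, let $V$ be nondegenerate. The vantage point in $I_1$ is the middle one, since that point minimizes $D_V$. The slopes on its two sides are opposite, so it is the midpoint of $I_1$. Suppose that the vantage points in $I_j$ are known. Then $D_V$ is known on $I_j$ up to an additive constant. Let $E$ be the extension of $D_V|_{I_j}$ that continues linearly past both ends. On the closure of $I_{j+1}$, the difference $D_V(x)-E(x)$ is $2\max(v-x,0)$ or $2\max(x-v,0)$, according as the new vantage point $v$ lies to the left or to the right of $I_j$. Hence the known number $E(b_{j+1})-E(a_{j+1})$ equals $2(v-a_{j+1})>0$ in the first case and $2(v-b_{j+1})<0$ in the second. This determines $v$.
\end{proof}

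\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

Charging each cell to its lowest point is a standard way to count the cells of an arrangement; see \cite[Chapter~6]{Mat}, and see \cite{BPR} for leading-term bounds for arrangements of algebraic hypersurfaces. We apply it after smoothing the radicals as in \cite[Section~2]{ADKZ}.

\begin{lemma}\label{lem:upper}
If $C$ is generic and $|C|=n$, then $\psi_k(C)\leq\vtx(C)+O_{d,k}(n^{2N-1})$.
\end{lemma}

\begin{proof}
Choose a witness in $\cV$ for each ordering in $\Psi_k(C)$, and choose $R$ so that all of these lie in $K_R$. For $\delta>0$ and $h\in\RR^C$, consider the smooth functions
\[\Phi_c(V)=h_c+\sum_{i=1}^\ell m_i\sqrt{\|c-v_i\|^2+\delta}\qquad(c\in C).\]
For a partition $\pi$ of $C$, let $Y_\pi$ be the set of $V\in\cV$ such that $c\mapsto\Phi_c(V)$ is constant on each block. The \emph{rank} of $\pi$ is $n$ minus its number of blocks. Call $\pi$ a \emph{matching} if it consists of $N$ pairs and $n-2N$ singletons. In that case, write $z(\pi)=z(p)$, where $p$ lists the pairs.

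If $\delta$ and $h$ are small enough, then:
\begin{enumerate}
\item[(a)] at each chosen witness, the numbers $\Phi_c$ are in the same order as the numbers $D_V(c)$;
\item[(b)] $|Y_\pi\cap K_{R+2}|\leq z(\pi)$ for every matching $\pi$.
\end{enumerate}
To see (b), recall that the tuple $p$ is regular. On a small ball around each of its $z(p)$ solutions, the perturbed system is $C^1$-close to an invertible affine map, so it is injective there. On the rest of $K_{R+2}$, the function $\|F_p\|$ is bounded away from zero, so the perturbed system has no zeros.

A set $Y_\pi$ of rank $r$ is defined by $r$ equations $\Phi_a=\Phi_b$, one for each edge of a forest spanning the blocks. The constant terms $h_a-h_b$ of these equations can be varied independently. By Sard's theorem, we may therefore fix small $\delta$ and $h$ so that these equations have independent differentials along $Y_\pi$, for every $\pi$. Thus $Y_\pi$ is a submanifold of codimension $r$, and it is empty if $r>N$.

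Next, choose $w\in\RR^N$ with $\|w\|\leq1$ so that $\rho(V)=\|\phi(V)-w\|^2$ has the following properties:
\begin{enumerate}
\item[(c)] the restriction of $\rho$ to each $Y_\pi$ has only isolated critical points;
\item[(d)] if $\pi$ is a matching, then at each point of $Y_\pi$, every coefficient of $d\rho$ in the basis $\{d\Phi_a-d\Phi_b:\{a,b\}\in\pi\}$ is nonzero.
\end{enumerate}
Almost every $w$ satisfies (c), since the squared distance from almost every point is a Morse function on a given submanifold of $\RR^N$ \cite[Theorem~6.6]{Mil}. (All points of a zero-dimensional manifold count as critical.) Condition (d) excludes finitely many hyperplanes.

For $\sigma=(c_1,\ldots,c_n)\in\Psi_k(C)$, let $V_\sigma$ minimize the proper function $\rho$ on the closed set
\[B_\sigma=\{V\in\cV:\Phi_{c_1}(V)\leq\cdots\leq\Phi_{c_n}(V)\}.\]
By (a), this set meets $K_R$, so $V_\sigma\in K_{R+2}$. Let $\pi$ be the partition of $C$ by the values $\Phi_c(V_\sigma)$. The points of $Y_\pi$ near $V_\sigma$ lie in $B_\sigma$, so $V_\sigma$ is a critical point of $\rho$ on $Y_\pi$. In particular, $\pi$ has rank at most $N$.

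Suppose that $\pi$ is not a matching. Then its nonsingleton blocks cover at most $2N-1$ candidates, so there are $O_{d,k}(n^{2N-1})$ choices for $\pi$. The critical set of $\rho$ on $Y_\pi$ is discrete and belongs to a semialgebraic family depending only on $d$ and $k$, so it has $O_{d,k}(1)$ points. A point whose partition is exactly $\pi$ lies in at most $(2N)!$ of the sets $B_\sigma$. This case therefore accounts for $O_{d,k}(n^{2N-1})$ orderings.

Suppose that $\pi$ is a matching. The $N$ differences $\Phi_a-\Phi_b$ are local coordinates at $V_\sigma$, and in these coordinates $B_\sigma$ is an orthant. By (d), there is only one orthant on which $\rho$ has a local minimum at the origin. So $V_\sigma$ determines $\sigma$. By (b), this case accounts for at most $\sum_\pi z(\pi)=\vtx(C)$ orderings.
\end{proof}

A sufficiently small perturbation of $C$ does not decrease $\psi_k(C)$, so $\perm_{d,k}(n)$ is attained by a generic set $C$. If $\mu$ is the uniform measure on $C$, then \eqref{eq:vert} gives $\vtx(C)\leq\gamma_k(\mu)n^{2N}$. Therefore
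\begin{equation}\label{eq:upper}
\perm_{d,k}(n)\leq\gamma_{d,k}n^{2N}+O_{d,k}(n^{2N-1}).
\end{equation}

\section{The lower bound in Theorem~\ref{thm:main}: equidistributed sets}\label{sec:lower}

\subsection{Overview of the argument}
Throughout this section, $\mu$ is an absolutely continuous probability measure with support $S$. Each vertex yields an ordering once its $N$ ties are broken. The obstacle is that the witnesses of one ordering need not form a convex or even a connected set, so different vertices might yield the same ordering.

We first show that a typical solution $V$ is determined by the way it ranks all of $S$. By compactness, a bounded number of sample points then confine any competitor of $V$ in $K_R$ to a small neighborhood of $V$, where the arrangement is nearly linear. A separation property of a similar kind is the hypothesis of Sauermann's lower bound for algebraically defined graph classes \cite{Sau}.

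\subsection{Recovering the vantage points}
For $V\in\cV$ and $X\subseteq\RR^d$, define the following closed subset of $\cV$:
\[\cA(V,X)=\{W\in\cV: D_W(x)\leq D_W(y)\text{ for all }x,y\in X\text{ with }D_V(x)<D_V(y)\}.\]

\begin{lemma}\label{lem:rigid}
For $\mu^{2N}$-almost every $p$, each solution $V$ of $p$ satisfies $\cA(V,S)=\{V\}$.
\end{lemma}

\begin{proof}
Since $\mu$ is absolutely continuous, we may assume that $p$ is regular and that its entries are Lebesgue density points of $S$. Let $W\in\cA(V,S)$.

First let $d=1$. As $D_V'(b_j)\neq0$, there are points $y,y'\in S$ arbitrarily close to $b_j$ with $D_V(y)<D_V(a_j)<D_V(y')$. Then $D_W(y)\leq D_W(a_j)\leq D_W(y')$, and in the limit $D_W(a_j)=D_W(b_j)$. So $W$ is a solution of $p$. It is nondegenerate because $p$ is regular, and Lemma~\ref{lem:line} gives $W=V$.

Now let $d\geq2$, and let $x\notin V\cup W$ be a density point of $S$. Suppose that $\nabla D_V(x)$ and $\nabla D_W(x)$ are linearly independent. Then there is an open cone with apex $x$ whose points $y$ near $x$ satisfy $D_V(y)>D_V(x)$ and $D_W(y)<D_W(x)$. This cone contains points of $S$ arbitrarily close to $x$, a contradiction. Thus
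\begin{equation}\label{eq:wedge}
\nabla D_V\wedge\nabla D_W=0
\end{equation}
on a set of positive measure. By analyticity, \eqref{eq:wedge} holds throughout the connected set $\RR^d\setminus(V\cup W)$.

Suppose that some $v\in V$ is not in $W$, and put $g=\nabla D_{V\setminus\{v\}}(v)$. For a unit vector $u$, we have $\nabla D_V(v+su)\to u+g$ as $s\downarrow0$. Hence $(u+g)\wedge\nabla D_W(v)=0$. Comparing $u$ with $-u$ gives $u\wedge\nabla D_W(v)=0$ for all $u$, so $\nabla D_W(v)=0$. This is impossible if $k=1$.

If $k\geq2$, let $H$ be the Hessian of $D_W$ at $v$. Dividing \eqref{eq:wedge} at $v+su$ by $s$ and letting $s\downarrow0$ gives $(u+g)\wedge Hu=0$. Comparing $u$ with $-u$ again, we get
\[u\wedge Hu=0\qquad\text{and}\qquad g\wedge Hu=0\]
for every unit vector $u$. The first identity says that $H$ is a scalar matrix, and $H\neq0$ because its trace is positive. The second then forces $g=0$, contrary to $V\notin\cE$. Hence $V\subseteq W$. Both sets have $k$ points, so $V=W$.
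\end{proof}

\subsection{From vertices to orderings}
Let $\lambda$ be a linear functional on $\RR^N$. At a nondegenerate solution $V$ of $p$, we can write $\lambda=\sum_j\lambda_j\,df_j$ uniquely. For each $p$, almost every $\lambda$ has all $\lambda_j\neq0$ at every nondegenerate solution. By Fubini's theorem, we can fix one $\lambda$ that has this property for almost every $p$. Put
\[Q(p,V)=\{W\in\cV:\lambda_jf_j(W)\geq0\text{ for all }j\in[N]\}.\]
This set does not change if we reorder the pairs of $p$ or swap the points of a pair.

\begin{definition}
Let $V\in K_R$ be a nondegenerate solution of $p$ at which all $\lambda_j$ are nonzero. A set $X\subseteq\RR^d$ \emph{pins $V$ in $K_R$} if $V$ is the unique minimizer of $\lambda$ on $K_R\cap Q(p,V)\cap\cA(V,X)$. Let $z_{R,m}(p,x_1,\ldots,x_m)$ be the number of such solutions that $\{x_1,\ldots,x_m\}$ pins in $K_R$.
\end{definition}

The function $z_{R,m}$ is semialgebraic and is at most $z(p)$.

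\begin{lemma}\label{lem:pin}
We have $\displaystyle\lim_{R\to\infty}\lim_{m\to\infty}\int z_{R,m}\,d\mu^{2N+m}=\int z\,d\mu^{2N}$.
\end{lemma}

\begin{proof}
Sample the entries of $p$ and points $x_1,x_2,\ldots$ independently from $\mu$, and put $X_m=\{x_1,\ldots,x_m\}$. Almost surely, the $x_i$ form a dense subset of $S$, the conclusion of Lemma~\ref{lem:rigid} holds, and all $\lambda_j$ are nonzero at every nondegenerate solution. Let $V\in K_R$ be such a solution. The $f_j$ are local coordinates at $V$, and for $W\in Q(p,V)$ tending to $V$ we have
\[\lambda(W)-\lambda(V)=\sum_j|\lambda_j||f_j(W)|+o(\|F_p(W)\|).\]
So $V$ has an open neighborhood $U$ such that $V$ is the unique minimizer of $\lambda$ on $U\cap Q(p,V)$.

By continuity, $\bigcap_m\cA(V,X_m)=\cA(V,S)=\{V\}$. The decreasing compact sets $(K_R\setminus U)\cap\cA(V,X_m)$ thus have empty intersection, so they are empty for large $m$. For such $m$, the set $X_m$ pins $V$ in $K_R$. Hence $z_{R,m}$ tends almost surely to the number of nondegenerate solutions in $K_R$, and this number tends to $z(p)$ as $R\to\infty$. Dominated convergence finishes the proof.
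\end{proof}

\begin{lemma}\label{lem:inject}
Let $C$ be generic with $|C|=n\geq2N+m$, and let $\overline z_{R,m}(C)$ be the average of $z_{R,m}$ over $C^{(2N+m)}$. Then
\[\psi_k(C)\geq\frac{n(n-1)\cdots(n-2N+1)}{2^NN!}\,\overline z_{R,m}(C).\]
\end{lemma}

\begin{proof}
The right-hand side is at most the number of vertices that are pinned in $K_R$ by some $X\subseteq C$. Let $V$ be such a vertex, solving $p\in C^{(2N)}$. By Lemma~\ref{lem:regular}, its only ties are the $N$ pairs of $p$. The points $W$ near $V$ with all $\lambda_jf_j(W)>0$ therefore witness a common ordering $\sigma\in\Psi_k(C)$, and such points exist because $V$ is nondegenerate.

Let $A_\sigma$ be the set of $W\in\cV$ for which $D_W$ is weakly increasing along $\sigma$. Then
\[V\in A_\sigma\subseteq Q(p,V)\cap\cA(V,X).\]
So $V$ is the unique minimizer of $\lambda$ on $K_R\cap A_\sigma$, and it can be recovered from $\sigma$.
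\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
A bounded integer-valued semialgebraic function on $(\RR^d)^r$ is continuous outside a Lebesgue-null set, hence $\mu^r$-almost everywhere. By weak convergence, its average over $C_n^r$ tends to its integral against $\mu^r$. So does its average over $C_n^{(r)}$, since only an $O(1/n)$ fraction of tuples have a repeated entry.

Applying this to $z$, and using \eqref{eq:vert} and Lemma~\ref{lem:upper}, gives $\limsup\psi_k(C_n)/n^{2N}\leq\gamma_k(\mu)$. Applying it to $z_{R,m}$, and using Lemmas~\ref{lem:inject} and~\ref{lem:pin}, gives $\liminf\psi_k(C_n)/n^{2N}\geq\gamma_k(\mu)$. Independent samples from $\mu$ are almost surely generic and equidistributed.

It remains to show that $\gamma_k(\mu)>0$. The open set $\{p:z(p)>0\}$ is nonempty: this is Lemma~\ref{lem:line} if $d=1$, and it follows from \eqref{eq:upper} and Theorem~\ref{thm:stirling} if $d\geq2$. So it contains a product $B_1\times\cdots\times B_{2N}$ of balls. It is also invariant under translations and positive dilations of $\RR^d$. Let $x$ be a Lebesgue density point of the set where the density of $\mu$ is positive. For small $\eps>0$, every ball $x+\eps B_i$ has positive $\mu$-measure, and $z>0$ on the product of these balls.
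\end{proof}

Theorem~\ref{thm:generic} gives $\liminf\perm_{d,k}(n)/n^{2N}\geq\gamma_k(\mu)$ for every absolutely continuous $\mu$. By Lemma~\ref{lem:z}, this lower limit is at least $\gamma_{d,k}$. Together with \eqref{eq:upper}, this proves the asymptotic formula in Theorem~\ref{thm:main}.

\section{Explicit bounds: $d=1$}\label{sec:d1}

We now prove Theorem~\ref{thm:line}. Dividing its bounds by $n^{2N}$ gives the bounds on $\gamma_{1,k}$ in Theorem~\ref{thm:main}. The main step is the following lemma.

\begin{lemma}\label{lem:nested}
Let $a_M<\cdots<a_1<b_1<\cdots<b_M$, where $M>N$. There are signs $\eps_1,\ldots,\eps_M\in\{\pm1\}$ such that no $k$-element multiset $V\subseteq\RR$ satisfies $\eps_j(D_V(b_j)-D_V(a_j))>0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\kappa=1$ if $k$ is odd and $\kappa=2$ if $k$ is even, so that $N=k+1-\kappa$. Put $l_j=a_j-a_{j+1}$ and $r_j=b_{j+1}-b_j$. Starting from $\alpha_1=\beta_1=\kappa$, define for $j=1,\ldots,M-1$
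\[(\eps_j,\alpha_{j+1},\beta_{j+1})=\begin{cases}(+1,\ \alpha_j+2,\ \beta_j)&\text{if }\beta_jr_j\geq\alpha_jl_j,\\(-1,\ \alpha_j,\ \beta_j+2)&\text{otherwise.}\end{cases}\]
Finally, put $\eps_M=-\eps_{M-1}$.

Suppose that $V$ realizes these signs. Let $-P_j$ be the left derivative of $D_V$ at $a_j$, and let $Q_j$ be its right derivative at $b_j$. Both sequences $P_j$ and $Q_j$ are nondecreasing, and their terms are integers that are at most $k$ and congruent to $k$ modulo $2$. We claim that
\[Q_j\geq\beta_j\ \text{ if }\eps_j=+1,\qquad P_j\geq\alpha_j\ \text{ if }\eps_j=-1.\]
For $j=1$, convexity shows that the relevant number is positive, hence at least $\kappa$. Assume the claim for some $j<M$. We treat the case $\eps_j=+1$; the other is symmetric. Here $Q_{j+1}\geq Q_j\geq\beta_j=\beta_{j+1}$, which suffices if $\eps_{j+1}=+1$. If $\eps_{j+1}=-1$, then
\[P_{j+1}l_j\geq D_V(a_{j+1})-D_V(a_j)>D_V(b_{j+1})-D_V(b_j)\geq Q_jr_j\geq\beta_jr_j\geq\alpha_jl_j.\]
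By parity, $P_{j+1}\geq\alpha_j+2=\alpha_{j+1}$. This proves the claim.

The argument shows that both inequalities hold immediately after a change of sign. In particular, both hold for $j=M$. Thus
\[2k\geq P_M+Q_M\geq\alpha_M+\beta_M=2\kappa+2(M-1),\]
which contradicts $M>N$.
\end{proof}

A family $\mathcal F$ of subsets of a finite set \emph{shatters} a set $T$ if every subset of $T$ has the form $F\cap T$ with $F\in\mathcal F$. Pajor's form of the Sauer--Shelah lemma \cite{Paj} states that $\mathcal F$ shatters at least $|\mathcal F|$ sets.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Encode an ordering witnessed by $V$ as the set of pairs $(a,b)\in C^2$ with $a<b$ and $D_V(a)<D_V(b)$. Let $\mathcal F$ be the resulting family. If $a\leq a'$ and $b\leq b'$, then the chord of the convex function $D_V$ over $[a,b]$ has slope at most that of the chord over $[a',b']$. So every member of $\mathcal F$ that contains $(a,b)$ also contains $(a',b')$. Consequently, any two pairs in a shattered set are strictly nested. A shattered set of size $j$ is therefore determined by its $2j$ distinct endpoints, and $j\leq N$ by Lemma~\ref{lem:nested}. Pajor's lemma gives the upper bound.

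The lower bound uses the interleaving idea of \cite[Section~5]{ADKZ}, with all clusters of the same size. By Lemmas~\ref{lem:z}, \ref{lem:regular}, and~\ref{lem:line}, some regular $p$ has a solution $V$. For $W$ near $V$ and small $s,t$, we have exactly
\[D_W(a_j+s)-D_W(b_j+t)=f_j(W)+D_V'(a_j)s-D_V'(b_j)t,\]
and both slopes are nonzero. Replace each entry of $p$ by a tiny cluster of $m=\lfloor n/2N\rfloor$ points. Choose the clusters so that, for each $j$, the $m^2$ resulting numbers $D_V'(a_j)s-D_V'(b_j)t$ are distinct. As $f_j(W)$ varies, the $j$th pair of clusters interleaves in $m^2+1$ ways. Since $F_p$ maps each neighborhood of $V$ onto a neighborhood of $0$, these $N$ choices can be made independently. Clusters with different $j$ produce no ties, because the values $D_V(a_j)$ are distinct. This gives $(m^2+1)^N$ orderings, and adding $n-2Nm$ further points in general position loses none of them.
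\end{proof}

As an example, take $k=3$ and consider six points with consecutive gaps $g_1,\ldots,g_5$. The proof of Lemma~\ref{lem:line} shows that only the nested pairing can have a nondegenerate solution. It has one exactly when $g_4/g_2$ and $g_5/g_1$ both lie in $(1,3)$ or both lie in $(1/3,1)$. For uniform points in an interval, the gaps are proportional to independent exponential variables, so this event has probability $2(1/4)^2=1/8$. Hence $n$ uniform random points almost surely have
\[(1+o(1))\,\frac18\binom n6=(1+o(1))\,\frac{n^6}{5760}\]
orderings. On the other hand, a small generic perturbation of $\{10,10^2,\ldots,10^n\}$ has no vertices, so it has only $O(n^5)$ orderings by Lemma~\ref{lem:upper}.

\section{Explicit bounds: $d\geq2$}\label{sec:d2}

In this section $N=dk$. For a tuple $V=(v_1,\ldots,v_k)$ and a point $x\notin V$, let
\[G_V(x)=\left(\frac{v_1-x}{\|v_1-x\|},\ldots,\frac{v_k-x}{\|v_k-x\|}\right)\in\RR^N\]
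be the gradient of $D_V(x)$ with respect to $V$. We will use the fact that a nonzero analytic function on a connected analytic manifold vanishes only on a null set.

\subsection{Candidates near a level set}
We place all the candidates very close to one level set of $D_V$. Small movements of $V$ then act on the ranking through a linear model with $N$ parameters. The next lemma ensures that none of these parameters is wasted.

\begin{lemma}\label{lem:span}
There are $V\in(\RR^d)^k$ and a level set $L$ of $D_V$ with the following properties: $L$ is a compact connected analytic hypersurface disjoint from $V$, the gradient $\nabla D_V$ does not vanish on $L$, and $G_V(L)$ affinely spans $\RR^N$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_k$ be equally spaced on a circle. By symmetry, the values $D_V(v_i)$ all equal some $t_0$. For $t>t_0$, the set $L_t=\{x:D_V(x)=t\}$ bounds a convex body whose interior contains $V$ and all minimizers of $D_V$. Since $d\geq2$, it has all the required properties except possibly the last.

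Let $g_i=\nabla D_{V\setminus\{v_i\}}(v_i)$, and let $u$ be a unit vector with $u\cdot g_i\geq0$. By convexity, $D_V(v_i+su)\geq t_0+s$ for $s\geq0$. So the ray from $v_i$ in direction $u$ meets $L_t$ at a point $x_t(i,u)$ within distance $t-t_0$ of $v_i$. As $t\downarrow t_0$, the vector $G_V(x_t(i,u))$ converges. The $i$th block of the limit is $-u$, and its other blocks do not depend on $u$.

A closed hemisphere affinely spans $\RR^d$ when $d\geq2$. Hence the differences of these limits span each of the $k$ blocks, and the limits affinely span $\RR^N$. Choose $N+1$ of them that are affinely independent. The corresponding vectors $G_V(x_t(i,u))$ are affinely independent when $t$ is close to $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stirling}]
Take $V$ and $L$ from Lemma~\ref{lem:span}, and write $G=G_V$. The preimage under $G$ of a proper affine subspace is null in $L$. Choose $x_1,\ldots,x_n$ independently and uniformly from $L$. Almost surely, for every forest on $[n]$ with at most $N$ edges, the vectors $G(x_i)-G(x_j)$ indexed by its edges are linearly independent. This follows by induction on the number of edges, by removing a leaf and conditioning on all the other points. Fix such $x_1,\ldots,x_n$.

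For $h\in\RR^n$, consider the affine functions $A_i(W)=h_i+G(x_i)\cdot W$ on $\RR^N$ and the arrangement of hyperplanes $A_i=A_j$. For a forest with $N+1$ edges, the corresponding equations have a common solution only if $h$ lies in a proper linear subspace. Choose $h$ outside all these subspaces. A partition of $[n]$ of rank $r$ then defines a flat of codimension $r$ if $r\leq N$, and it defines the empty set if $r>N$. So the intersection poset of the arrangement consists of the elements of rank at most $N$ in the partition lattice.

We count the regions as in \cite{Zas02}. By Zaslavsky's theorem \cite{Zas75}, their number is the sum of the absolute values of the M\"obius function over the intersection poset. At a partition $\pi$, this absolute value is $\prod_{B\in\pi}(|B|-1)!$, the number of permutations whose cycles are the blocks of $\pi$. There are thus $\sum_{i=0}^Ns(n,n-i)$ regions, and they give distinct orderings of $A_1,\ldots,A_n$.

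Finally, put $c_i=x_i+\eps h_i\nabla D_V(x_i)/\|\nabla D_V(x_i)\|^2$. If $t$ is the value of $D_V$ on $L$, then for each fixed $W\in\RR^N$ we have
\[D_{V+\eps W}(c_i)=t+\eps A_i(W)+O(\eps^2).\]
Choose one $W$ from each region. For small $\eps>0$, the tuples $V+\eps W$ witness distinct orderings of the $n$ distinct points $c_1,\ldots,c_n$.
\end{proof}

Since $s(n,n-N)\sim n^{2N}/(2^NN!)$, we obtain the first lower bound in \eqref{eq:gamma-bounds}. Theorem~\ref{thm:stirling} is an equality for $k=1$ by \eqref{eq:GT}, but it is not one in general. For $d=k=2$ and $n=6$, it gives $600$, while a computer search reported in \cite{CCG} found $680$ orderings. We next improve its leading coefficient when $d\geq4$ and $k$ is large.

\subsection{Shuffling coordinates}
It remains to prove that $\gamma_{d,k}\geq(2d)^{-N}(k!)^{-3}$. This follows from the first lower bound whenever $N!\leq d^N(k!)^3$. That inequality holds for $d\leq3$ by the multinomial theorem, and for $k\leq2$ because $d!\leq d^d$ and $(2d)!\leq2d^{2d}$. So assume that $d\geq4$ and $k\geq3$.

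We will construct $(k!)^{d-3}$ different elements of $\cV$ whose distance functions are all constant on the same union of curves. Fix $0<\alpha_1<\cdots<\alpha_k$ and $R>\sqrt d\,\alpha_k$, and put
\[r_i(x,y)=\sqrt{x^2+y^2-2\alpha_ix+R^2}\qquad(i\in[k]).\]
The function $\sum_ir_i$ is analytic, convex, and proper on $\RR^2$, and it equals $kR$ at the origin. Fix $t>kR$. Then $\Gamma=\{\sum_ir_i=t\}$ is a closed convex analytic curve surrounding the origin.

\begin{lemma}\label{lem:indep}
The $3k+1$ functions $1$, $1/r_i$, $x/r_i$, $y/r_i$ $(i\in[k])$ are linearly independent on $\Gamma$.
\end{lemma}

\begin{proof}
The curve is symmetric under $y\mapsto-y$, so a linear relation splits into an even part and an odd part. The odd part, divided by $y$, is a relation among the $1/r_i$. It therefore suffices to consider a relation $A+\sum_i(B_i+C_ix)/r_i=0$.

Put $q=x^2+y^2+R^2$, $s=2x/q$, $\rho_i=\sqrt{1-\alpha_is}$, and $\theta=\sum_i\rho_i$. Then $r_i=\sqrt q\,\rho_i$. On $\Gamma$ we have $\sqrt q=t/\theta$, so $1/r_i=\theta/(t\rho_i)$ and $x/r_i=st/(2\theta\rho_i)$. The values of $s$ on $\Gamma$ cover a neighborhood of $0$. Multiplying the relation by $t\theta$ gives, on that neighborhood,
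\[At\,\theta+\theta^2\sum_i\frac{B_i\rho_i}{1-\alpha_is}+\frac{t^2s}2\sum_i\frac{C_i\rho_i}{1-\alpha_is}=0.\]

The products $\prod_{i\in I}\rho_i$, for $I\subseteq[k]$, are linearly independent over $\RR(s)$, because analytic continuation around $s=1/\alpha_i$ changes the sign of $\rho_i$ alone. For distinct $a,b,c\in[k]$, the coefficient of $\rho_a\rho_b\rho_c$ is $2\sum_{i\in\{a,b,c\}}B_i/(1-\alpha_is)$. As $k\geq3$ and the $\alpha_i$ are distinct, all $B_i$ vanish. The coefficient of $\rho_i$ is then $At+t^2sC_i/(2(1-\alpha_is))$, so $A=C_i=0$.
\end{proof}

Let $\tau=(\tau_1,\ldots,\tau_{d-2})$ be a tuple of permutations of $[k]$ in which $\tau_1$ is the identity. Define $V_\tau\in\cV$ by
\[v_i=(\alpha_{\tau_1(i)},\ldots,\alpha_{\tau_{d-2}(i)},\eta_i,0),\]
where $\eta_i>0$ is chosen so that $\|v_i\|=R$. These $(k!)^{d-3}$ elements of $\cV$ are distinct. For $j\in[d-2]$, let $\Gamma_j=\{xe_j+ye_d:(x,y)\in\Gamma\}$, where $e_1,\ldots,e_d$ is the standard basis. Writing $v^{(j)}$ for the $j$th coordinate of $v$, we have
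\begin{equation}\label{eq:plane}
\|xe_j+ye_d-v\|^2=x^2+y^2-2xv^{(j)}-2yv^{(d)}+\|v\|^2.
\end{equation}
Hence $D_{V_\tau}=t$ on $\Gamma_j$ for all $\tau$ and $j$. Also, $V_\tau$ is disjoint from $\Gamma_j$, since $\eta_i>0$.

Define a probability measure $\mu$ as follows. Choose a label in $[d-2]$, giving probability $3/d$ to the label $1$ and probability $1/d$ to each other label. Then choose a uniform point on the curve $\Gamma_j$ with that label. Sample the entries of $p$ independently in this way. Every $V_\tau$ is a solution of $p$. Say that the labels are \emph{balanced} if, among $a_1,\ldots,a_N$, the label $1$ occurs $3k$ times and each other label occurs $k$ times. This has probability
\[\frac{N!}{(3k)!\,(k!)^{d-3}}\cdot\frac{3^{3k}}{d^N}\geq\frac{N!}{(k!)^d\,d^N}.\]

\begin{lemma}\label{lem:balanced}
Conditionally on the labels being balanced, every $V_\tau$ is almost surely nondegenerate.
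\end{lemma}

\begin{proof}
Fix $\tau$, the labels, and the points $b_1,\ldots,b_N$, and write $G=G_{V_\tau}$. The Jacobian determinant $\det(G(a_r)-G(b_r))_{r\in[N]}$ is an analytic function of $(a_1,\ldots,a_N)$ on a product of $N$ connected curves. It suffices to show that it is not identically zero. If it were, then taking a difference in each variable would give
\[\det(G(a_r)-G(a_r'))_{r\in[N]}=0\]
whenever $a_r$ and $a_r'$ both lie on the curve with the $r$th label.

Since $\eta_i>0$, we may use $v_i^{(1)},\ldots,v_i^{(d-2)},v_i^{(d)},\|v_i\|^2$ as local coordinates for $v_i$. This multiplies the determinant by a nonzero constant. By \eqref{eq:plane}, the only derivatives of $D_V(xe_j+ye_d)$ at $V_\tau$ that can be nonzero are
\[-\frac x{r_{\tau_j(i)}},\qquad-\frac y{r_{\tau_j(i)}},\qquad\frac1{2r_{\tau_j(i)}},\]
taken with respect to $v_i^{(j)}$, $v_i^{(d)}$, and $\|v_i\|^2$, respectively. The matrix is therefore block triangular. Its first diagonal block has the $3k$ rows with label $1$ and the columns $v_i^{(1)},v_i^{(d)},\|v_i\|^2$ for $i\in[k]$. For $2\leq j\leq d-2$, its $j$th diagonal block has the $k$ rows with label $j$ and the columns $v_i^{(j)}$.

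By Lemma~\ref{lem:indep}, the possible rows of each diagonal block span the whole space. So the points $a_r,a_r'$ can be chosen to make every diagonal block invertible, a contradiction.
\end{proof}

It follows that
\[\gamma_{d,k}\geq\gamma_k(\mu)\geq\frac{(k!)^{d-3}}{2^NN!}\cdot\frac{N!}{(k!)^d\,d^N}=\frac1{(2d)^N(k!)^3}.\]
This completes the proof of Theorem~\ref{thm:main}.

The gap that remains in \eqref{eq:gamma-bounds} leads to a question about a single system of equations. Let $z^*$ be the maximum of $z$. By lower semicontinuity, it is attained at a tuple with distinct entries. Taking $\mu$ uniform on those entries gives the first of the inequalities
\[\frac{z^*}{(2N)^{2N}}\leq\gamma_{d,k}\leq\frac{z^*}{2^NN!},\]
and the second is immediate. B\'ezout's theorem counts complex solutions for all choices of signs of the radicals, so the bound in Lemma~\ref{lem:z} may be far from the truth. Related problems on real solutions of radical systems in several variables are open \cite{BKLNZ}.

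\begin{question}
For fixed $d\geq2$, is $z^*\leq k^{O_d(k)}$?
\end{question}

\end{document}
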